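\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\des}{\mathsf{des}}
\DeclareMathOperator{\rel}{\mathsf{rel}}
\DeclareMathOperator{\trace}{trace}
\newcommand{\Recon}[2]{\mathsf{Recon}(#1,#2)}
\newcommand{\MM}{\mathfrak{M}^{(W)}}
\newcommand{\RR}{\mathfrak{R}^{(W)}}
\newcommand{\LL}{\mathcal{L}}

\title[Web diagrams, layerings, and diagonal entries]{Web diagrams, layerings, and the diagonal entries of web matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dukes, Gardi, Steingr\'imsson and White expressed the diagonal entries of web-colouring and web-mixing matrices as sums over the linear extensions of a poset, for every web diagram whose indecomposable constituents are distinct. We give a short and self-contained proof of their theorem. Comparing numbers of summands shows that a colouring which reconstructs a diagram cannot split a constituent, and sorting the constituents by colour then produces the formula term by term. The proof uses no order polynomials, no inclusion-exclusion and no infinite series. It also yields the diagonal entries when constituents are repeated, which was the first of the problems posed by those authors.
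\end{abstract}

\maketitle

\section{Introduction}

A \emph{web diagram} is a set of edges strung between vertical \emph{pegs}, with the endpoints on each peg ordered by height. Reordering the endpoints in all possible ways produces a \emph{web world} $W$. If the edges of a diagram are coloured and the colour classes are stacked in order, the result is a diagram of the same world. The \emph{web-colouring matrix} $\MM(x)$ and the \emph{web-mixing matrix} $\RR$ are weighted counts of the colourings that carry one diagram to another.

These objects come from non-Abelian gauge theory, where the pegs are Wilson lines, the edges are gluons, and $\RR$ supplies coefficients in the logarithm of a scattering amplitude~\cite{GLSW,MSS}. The matrix $\RR$ is idempotent~\cite{GW}, so its diagonal entries add up to its rank. No physics is needed in what follows.

The main theorem of Dukes, Gardi, Steingr\'imsson and White~\cite[Theorem~3.4]{DGSW} concerns a diagram $D$ whose indecomposable constituents are distinct. It gives the $(D,D)$ entries of both matrices in terms of the descents of the linear extensions of a poset $P(D)$. Their proof begins by identifying the colourings that reconstruct $D$ with the surjective order-preserving maps on $P(D)$. This is stated there without an argument, and one is needed, because a colouring may reconstruct a diagram without returning each edge to its own place (Example~\ref{ex:swap}). The proof then invokes Stanley's generating function for the order polynomial~\cite[Theorem~3.15.8]{EC1}, which counts all order-preserving maps. It returns to surjective maps by inclusion-exclusion, transforms the series accordingly, and ends with a beta integral. The theorem is applied in \cite{DGMSW,DW}, and we know of no other proof of it. White's recent solution of a particular family of web worlds~\cite{White} also proceeds through colourings that need not be surjective.

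Our proof counts the colourings directly. It rests on the fact that an indecomposable constituent lies inside a single summand, however the diagram is written as a sum. This settles the identification, and at the same time attaches a linear extension to each colouring that reconstructs $D$. The colourings attached to one linear extension account for exactly one term of the formula. Thus the order polynomial, its generating function and the inversion all drop out. Of the original proof we keep only the closing beta integral, which is the one outside fact that we use.

Both parts of the argument have precedents. Sorting by value, with ties broken by label, is the basic device of Stanley's theory of $P$-partitions \cite[Sections~3.13 and~3.15]{EC1}, and a count like ours is made for one special web world in \cite[Lemma~6.7]{DGSW}. Agarwal, Pal, Srivastav and Tripathi \cite[Section~3.1]{APST} observe that reconstruction can disentangle gluons but cannot entangle them; our count of summands is a precise form of this. Lemma~\ref{lem:sums} is a unique factorisation statement of the kind familiar from partially commutative monoids and heaps~\cite{CF,Viennot}.

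The paper is arranged as follows. Section~\ref{sec:defs} recalls the definitions, and Section~\ref{sec:main} contains the proof. Section~\ref{sec:repeat} removes the hypothesis that the constituents are distinct. Section~\ref{sec:end} comments on the off-diagonal entries.

\section{Web diagrams and their colourings}\label{sec:defs}

The definitions in this section are those of \cite[Section~2]{DGSW}. We write $[n]=\{1,\ldots,n\}$.

\begin{definition}
A \emph{web diagram} on $n$ pegs is a finite set $D$ of \emph{edges} $(u,v,a,b)$ with $1\le u<v\le n$. Such an edge has one endpoint at height $a$ on peg $u$ and the other at height $b$ on peg $v$. If a peg carries $m$ endpoints, their heights must be $1,\ldots,m$. The \emph{web world} of $D$ consists of the diagrams obtained from $D$ by permuting the heights on each peg.
\end{definition}

\begin{definition}
The \emph{sum} $D\oplus D'$ is formed by stacking $D'$ above $D$: each endpoint of $D'$ is raised by the number of endpoints that $D$ has on the same peg. A non-empty diagram is \emph{indecomposable} if it is not a sum of two non-empty diagrams. For $X\subseteq D$, the diagram $\rel(X)$ is obtained by keeping only the edges in $X$ and renumbering the heights on each peg as $1,2,\ldots$, in their existing order.
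\end{definition}

The sum is associative, and the empty diagram is neutral for it. By induction on the number of edges, every non-empty diagram is a sum of indecomposable ones, which we call its \emph{constituents}.

\begin{definition}
An \emph{$\ell$-colouring} of $D$ is a surjection $c\colon D\to[\ell]$. Its \emph{reconstruction} is
\[
\Recon{D}{c}=\rel(c^{-1}(1))\oplus\cdots\oplus\rel(c^{-1}(\ell)),
\]
and $c$ is \emph{self-reconstructing} if $\Recon{D}{c}=D$. For $D$ and $D'$ in a web world $W$, let $f(D,D',\ell)$ be the number of $\ell$-colourings of $D$ with reconstruction $D'$. The \emph{web-colouring} and \emph{web-mixing matrices} of $W$ have entries
\[
\MM_{D,D'}(x)=\sum_{\ell\ge1}f(D,D',\ell)\,x^{\ell}
\qquad\text{and}\qquad
\RR_{D,D'}=\sum_{\ell\ge1}f(D,D',\ell)\,\frac{(-1)^{\ell-1}}{\ell}.
\]
\end{definition}

\begin{example}\label{ex:swap}
Let $D=\{(1,2,1,1),(1,2,2,2)\}$. Give the upper edge colour $1$ and the lower edge colour $2$. The two edges change places, and yet the reconstruction is $D$.
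\end{example}

\section{Self-reconstructing colourings and linear extensions}\label{sec:main}

Fix a non-empty diagram $D$ in a web world $W$, and write $D=E_1\oplus\cdots\oplus E_p$ with each $E_i$ indecomposable. The edges of $D$ that come from $E_i$ form the \emph{block} $B_i$, so that $\rel(B_i)=E_i$.

\begin{definition}[\cite{DGSW,DW}]
The \emph{decomposition poset} $P=P(D)$ is the partial order on $[p]$ generated by the relations $i\prec j$, where $i<j$ and the blocks $B_i$ and $B_j$ have endpoints on a common peg. Its set $\LL(P)$ of \emph{linear extensions} consists of the permutations $\pi=\pi_1\cdots\pi_p$ of $[p]$ in which $i$ precedes $j$ whenever $i\prec j$. A \emph{descent} of a permutation $\pi$ is an index $k$ with $\pi_k>\pi_{k+1}$, and $\des(\pi)$ is the number of these.
\end{definition}

Call an ordered partition $(X_1,\ldots,X_q)$ of the edges of $D$ a \emph{layering} if, on every peg, the endpoints of $X_j$ lie below those of $X_k$ whenever $j<k$. By the definition of the sum, an equation $D=F_1\oplus\cdots\oplus F_q$ says precisely that $D$ has a layering with $\rel(X_j)=F_j$ for all $j$. Deleting edges does not disturb the order of the remaining endpoints, so every layering satisfies
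\begin{equation}\label{eq:restrict}
\rel(Y)=\rel(Y\cap X_1)\oplus\cdots\oplus\rel(Y\cap X_q)
\qquad\text{for all }Y\subseteq D.
\end{equation}

\begin{lemma}\label{lem:sums}
Let $F_1,\ldots,F_q$ be non-empty web diagrams, where $q\ge p$. Their sum, in this order, is $D$ if and only if $q=p$ and $(F_1,\ldots,F_p)=(E_{\sigma_1},\ldots,E_{\sigma_p})$ for some $\sigma\in\LL(P)$.
\end{lemma}

\begin{proof}
Consider a layering of $D$ with $q\ge p$ non-empty layers. Since $E_i$ is indecomposable, Equation~\eqref{eq:restrict} with $Y=B_i$ shows that each block lies within one layer. There are only $p$ blocks, so $q=p$ and the layering is $(B_{\sigma_1},\ldots,B_{\sigma_p})$ for some permutation $\sigma$. Such a sequence is a layering exactly when any two blocks that share a peg appear in their original order, that is, when $\sigma\in\LL(P)$.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.4]{DGSW}}]\label{thm:main}
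If the diagrams $E_1,\ldots,E_p$ are distinct, then
\begin{align}
\MM_{D,D}(x)&=\sum_{\pi\in\LL(P)}x^{1+\des(\pi)}(1+x)^{p-1-\des(\pi)},\label{eq:M}\\
\RR_{D,D}&=\sum_{\pi\in\LL(P)}\frac{(-1)^{\des(\pi)}}{p\binom{p-1}{\des(\pi)}}.\label{eq:R}
\end{align}
\end{theorem}

\begin{proof}
Let $c$ be an $\ell$-colouring of $D$. Applying \eqref{eq:restrict} to each colour class, with the layering $(B_1,\ldots,B_p)$, gives
\begin{equation}\label{eq:expand}
\Recon{D}{c}=\bigoplus_{j=1}^{\ell}\ \bigoplus_{i=1}^{p}\rel\bigl(c^{-1}(j)\cap B_i\bigr).
\end{equation}
This sum has at least $p$ non-empty terms, and it has exactly $p$ if and only if each block $B_i$ has a single colour $c_i$. In that case it reads $E_{\pi_1}\oplus\cdots\oplus E_{\pi_p}$, where $\pi$ lists the blocks by increasing colour, with ties broken by increasing index; we then say that $c$ \emph{sorts to} $\pi$. Since the $E_i$ are distinct, Lemma~\ref{lem:sums} shows that $c$ is self-reconstructing if and only if it sorts to a member of $\LL(P)$.

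Now fix a permutation $\pi$ with $d$ descents. The colourings that sort to $\pi$ are given by the sequences $c_{\pi_1},\ldots,c_{\pi_p}$ that start at $1$, rise by $1$ at each descent of $\pi$, and rise by $0$ or $1$ at each of the other $p-1-d$ steps. The number $\ell$ of colours is the last term of the sequence. Hence the sum of $x^\ell$ over these colourings is
\begin{equation}\label{eq:weight}
x\cdot x^{d}\cdot(1+x)^{p-1-d},
\end{equation}
which proves \eqref{eq:M}. Since $(-1)^{\ell-1}/\ell=\int_0^1(-t)^{\ell-1}\,dt$, the sum of $(-1)^{\ell-1}/\ell$ over the same colourings is the beta integral
\begin{equation}\label{eq:beta}
\int_0^1(-t)^d(1-t)^{p-1-d}\,dt=(-1)^d\,\frac{d!\,(p-1-d)!}{p!}=\frac{(-1)^d}{p\binom{p-1}{d}},
\end{equation}
which proves \eqref{eq:R}.
\end{proof}

In \cite{DGSW} descents are taken with respect to a natural labelling of $P$. By Lemma~\ref{lem:sums} each such labelling is the order of the terms in some decomposition of $D$, so the proof covers all of them.

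\begin{example}
Let $E_1=\{(2,3,1,2),(2,3,2,1)\}$, $E_2=\{(1,2,1,1)\}$ and $E_3=\{(3,4,1,1)\}$. The relations of $P$ are $1\prec2$ and $1\prec3$, so $\LL(P)=\{123,132\}$. If the two crossed edges of $B_1$ receive different colours, then \eqref{eq:expand} has four non-empty terms and cannot equal $D$. The colourings $(c_1,c_2,c_3)$ that sort to $123$ are $(1,1,1)$, $(1,1,2)$, $(1,2,2)$ and $(1,2,3)$. Those that sort to $132$ are $(1,2,1)$ and $(1,3,2)$. Thus
\[
\MM_{D,D}(x)=x(1+x)^2+x^2(1+x)
\qquad\text{and}\qquad
\RR_{D,D}=\tfrac13-\tfrac16=\tfrac16 .
\]
\end{example}

The correspondence with order-preserving maps, from which \cite{DGSW} starts, is now a consequence. So is the trace formula \cite[Corollary~3.6]{DGSW}.

\begin{corollary}
If $E_1,\ldots,E_p$ are distinct, then an $\ell$-colouring of $D$ is self-reconstructing if and only if each block $B_i$ has a single colour $c_i$ and the surjection $i\mapsto c_i$ from $P$ to $[\ell]$ is order-preserving.
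\end{corollary}

\begin{proof}
Suppose that $c$ sorts to $\pi$. If $i\prec j$ then $i<j$, so $i$ precedes $j$ in $\pi$ exactly when $c_i\le c_j$. Hence $\pi\in\LL(P)$ exactly when $i\mapsto c_i$ is order-preserving.
\end{proof}

\begin{corollary}
Suppose that in the diagrams of $W$ no two edges join the same pair of pegs. Then $\trace\MM(x)$ and $\trace\RR$ are the sums, over $D\in W$, of the right-hand sides of \eqref{eq:M} and \eqref{eq:R} respectively.
\end{corollary}

\begin{proof}
Two equal constituents would contribute two edges on the same pair of pegs, so Theorem~\ref{thm:main} applies to every $D\in W$.
\end{proof}

\section{Web diagrams with repeated constituents}\label{sec:repeat}

Problem~(1) of \cite[Section~10]{DGSW} asks for an extension of Theorem~\ref{thm:main} to diagrams with repeated constituents. Distinctness entered the proof in only one sentence, and it is easily removed. Let $G$ be the group of permutations $g$ of $[p]$ such that $E_{g(i)}=E_i$ for all $i$, and write $g\sigma$ for the permutation $g(\sigma_1)\cdots g(\sigma_p)$.

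\begin{theorem}\label{thm:repeat}
For any sum $D=E_1\oplus\cdots\oplus E_p$ of indecomposable web diagrams,
\begin{align*}
\MM_{D,D}(x)&=\sum_{g\in G}\ \sum_{\sigma\in\LL(P)}x^{1+\des(g\sigma)}(1+x)^{p-1-\des(g\sigma)},\\
\RR_{D,D}&=\sum_{g\in G}\ \sum_{\sigma\in\LL(P)}\frac{(-1)^{\des(g\sigma)}}{p\binom{p-1}{\des(g\sigma)}}.
\end{align*}
\end{theorem}

\begin{proof}
By \eqref{eq:expand} and Lemma~\ref{lem:sums}, a colouring is self-reconstructing if and only if it sorts to a permutation $\pi$ with $(E_{\pi_1},\ldots,E_{\pi_p})=(E_{\sigma_1},\ldots,E_{\sigma_p})$ for some $\sigma\in\LL(P)$. This equation says that $\pi=g\sigma$ with $g\in G$. Equal constituents share a peg, so their indices appear in increasing order in $\sigma$. Therefore $\pi$ determines $\sigma$, and hence $g$. It remains to sum \eqref{eq:weight} and \eqref{eq:beta} over the pairs $(g,\sigma)$.
\end{proof}

\begin{example}
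Let $E_1=E_3=\{(1,2,1,1)\}$ and $E_2=\{(2,3,1,1)\}$. Here $\LL(P)=\{123\}$ and $G=\{123,321\}$, so
\[
\MM_{D,D}(x)=x(1+x)^2+x^3
\qquad\text{and}\qquad
\RR_{D,D}=\tfrac13+\tfrac13=\tfrac23 .
\]
\end{example}

\section{Further comments and an open problem}\label{sec:end}

Problem~(2) of \cite[Section~10]{DGSW} concerns the off-diagonal entries. Let $D$ be as above, and let $D'\in W$ be a sum of $p'$ indecomposable diagrams.

\begin{enumerate}
\item Suppose that $p'\le p$. Lemma~\ref{lem:sums}, applied to $D'$, shows that \eqref{eq:expand} can equal $D'$ only if $p'=p$ and each block of $D$ has a single colour. So the $(D,D')$ entries of both matrices vanish when $p'<p$. When $p'=p$ they are the sums of \eqref{eq:weight} and of \eqref{eq:beta} over the permutations $\pi$ with $E_{\pi_1}\oplus\cdots\oplus E_{\pi_p}=D'$. This may be compared with the block structure of mixing matrices described in \cite[Section~3]{APST}.

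\item When $p'>p$, a colouring that produces $D'$ must split some block of $D$, and the argument given here does not count such colourings. Is there an equally simple formula for these entries?
\end{enumerate}

\end{document}
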